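# Limits from products and pullbacks: an elementary proof in any ∞-cosmos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riehl and Verity proved that an ∞-category in an arbitrary ∞-cosmos has all $\kappa$-small limits if it has pullbacks and $\kappa$-small products. We give a short proof from the definitions and three basic facts about quasi-categories. The limit functor is constructed directly in the homotopy 2-category, and the only homotopical operations are filling squares and lifting paths. No earlier theorem about limits or adjunctions of ∞-categories is used.

## 1. Introduction

Let $\mathcal K$ be a simplicially enriched category whose hom-objects $\operatorname{Fun}(D,B)$ are quasi-categories. Its *homotopy 2-category* has the same objects, and its hom-categories are the homotopy categories $h\operatorname{Fun}(D,B)$. Adjunctions are taken in this ordinary 2-category.

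Fix an object $A$ that has a cotensor $A^S$ for every small simplicial set $S$. Thus
$$\operatorname{Fun}(D,A^S)\cong \operatorname{Fun}(D,A)^S,$$
simplicially naturally in $D$. Every object of an ∞-cosmos satisfies these assumptions, by definition.

Let $\delta_S\colon A\to A^S$ be the constant diagram map. As in [RV18], $A$ *has $S$-limits* if $\delta_S$ has a right adjoint, and *has $S$-colimits* if $\delta_S$ has a left adjoint. Products are the case where $S$ is discrete, possibly empty. Pullbacks are the case $S=(0\to1\leftarrow2)$. Regular cardinals are infinite.

**Theorem.** *Let $\kappa$ be a regular cardinal. If $A$ has pullbacks and products of cardinality $<\kappa$, then $A$ has $X$-limits for every $\kappa$-presentable simplicial set $X$. Dually, if $A$ has pushouts and coproducts of cardinality $<\kappa$, then it has $X$-colimits for every such $X$.*

When $\mathcal K$ is an ∞-cosmos, this is the main theorem of Riehl and Verity [RV18, Theorem 6.3.9], together with its dual.

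### Earlier proofs

The known proofs induct over the skeleta of $X$, and so does ours. The induction is easy. The work lies in the *gluing step*, which says that limits over a coproduct, pushout or increasing union of shapes can be built from limits over the pieces.

For quasi-categories the theorem is due to Lurie [HTT, Proposition 4.4.2.6], who obtains the gluing step from the theory of decompositions of diagrams in [HTT, §4.2.3]. The version in Kerodon [Ker, Tags 03UL and 03G1] obtains it from the theory of categorical colimit diagrams [Ker, §7.5.8].

Riehl and Verity prove the gluing step in any ∞-cosmos. They construct a Yoneda embedding into a quasi-category of modules, compute limits in that quasi-category, and show that the embedding preserves and reflects suitable limits. They also remark that one might instead transfer Lurie's results by the Yoneda lemma.

The shortest earlier route we know is the *adjoint descent* of Horev and Yanovski [HY, Theorem B and §2], which builds on a lemma of Barwick. One constructs a right adjoint on a lax limit of ∞-categories and restricts it to the limit. Horev and Yanovski point out that this reproves Lurie's theorem. Heyer and Mann [HM, §D.4] give a concise proof of adjoint descent and extend it to $(\infty,2)$-categories. See [HL, Appendix A] for a parametrised version, and [Ge, §3] for a recent account of the adjunction on lax limits. These arguments are short because they invoke substantial theorems, listed in the table below.

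### What is new

We keep Horev and Yanovski's idea of passing through a lax limit, and show that for this theorem all of the supporting theory can be removed. Two observations make this possible.

First, the skeletal induction only glues along *graphs*: a set, a cospan and a ray. Over a graph, one can build functors and natural transformations from data in homotopy categories, with no higher coherences to supply.

Second, although natural transformations built in this way are not determined by their components, their *invertibility* is. That suffices to recognise an adjunction.

| Step | Input to the adjoint descent proof | Replacement here |
|---|---|---|
| Form the lax limit | Unstraightening to a cocartesian fibration | Cotensor with a union of cylinders |
| Assemble the right adjoints | Existence of relative adjoints [HA, 7.3.2.6] | Fill two squares per edge (Lemma 3) |
| Return to the original shape | Limits of ∞-categories as cocartesian sections [HTT, 3.3.3.2], and comparison of strict and homotopy colimits | Lift at most one path per edge (Lemma 4) |
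| Go beyond quasi-categories | Argue in each hom ∞-category, then check compatibility with precomposition | Not needed |

The contribution is this simpler proof. It uses no joins, slices, cofinality, Kan extensions, modules, Yoneda embeddings or model structures. It also shows that the ∞-cosmos axioms concerning isofibrations, and all limits in $\mathcal K$ other than cotensors, are unnecessary.

The technique of working with full and conservative comparison functors is Riehl and Verity's ("smothering functors", [RV15, §3]). Lemmas 1 and 2 are standard in that approach; compare [RV22, §§2.1, 3.1]. We include their proofs.

## 2. Preliminaries

We use the following three facts about a quasi-category $Q$.

**(Q1) Squares can be filled.** A square of four 1-simplices that commutes in $hQ$ extends to a map $\Delta^1\times\Delta^1\to Q$. Indeed, $[k]=[g][f]$ holds in $hQ$ exactly when $f,g,k$ bound a 2-simplex [HTT, §1.2.3]. So one can choose a diagonal and fill both triangles.

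**(Q2) Invertibility is pointwise.** For any simplicial set $S$, the simplicial set $Q^S$ is a quasi-category. A morphism of $h(Q^S)$ is invertible if its value at every vertex of $S$ is invertible in $hQ$. This is due to Joyal; see [Ci, Corollary 3.5.12].

**(Q3) Restriction is a fibration on mapping spaces.** Let $\operatorname{Hom}_Q(x,y)$ be the fibre of $Q^{\Delta^1}\to Q\times Q$ over $(x,y)$. It is a Kan complex whose set of components is $hQ(x,y)$. If $S\to S'$ is a monomorphism, then $Q^{S'}\to Q^S$ is an inner fibration, and hence induces Kan fibrations on these mapping spaces. See [HTT, Corollary 2.3.2.5] and [Ker, §4.6.1, Tags 01JC and 01P8].

We write $\cdot$ for vertical composition of 2-cells and juxtaposition for whiskering. Recall that a functor is *conservative* if it reflects isomorphisms.

**Lemma 1.** *Let $f\colon A\to B$ be a 1-cell in a 2-category.*

*(a) Suppose given $u\colon B\to A$, $\eta\colon1\Rightarrow uf$ and $\varepsilon\colon fu\Rightarrow1$ such that $u\varepsilon\cdot\eta u$ and $\varepsilon f\cdot f\eta$ are invertible. Then $f\dashv u$.*

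*(b) Suppose that postcomposition with $j\colon B\to C$ is full and conservative on all hom-categories. If $jf\dashv u$, then $f\dashv uj$.*

*Proof.* (a) Let $a\colon D\to A$ and $b\colon D\to B$. For 2-cells $\alpha\colon a\Rightarrow ub$ and $\beta\colon fa\Rightarrow b$, put $\Phi(\alpha)=\varepsilon b\cdot f\alpha$ and $\Psi(\beta)=u\beta\cdot\eta a$. By interchange,
$$\Psi\Phi(\alpha)=(u\varepsilon\cdot\eta u)b\cdot\alpha,\qquad \Phi\Psi(\beta)=\beta\cdot(\varepsilon f\cdot f\eta)a.$$
Both composites are bijections, so $\Phi$ is a bijection.

Define $\eta'\colon 1\Rightarrow uf$ by $\Phi(\eta')=1_f$. This is one triangle identity for $\eta'$ and $\varepsilon$. The other follows from
$$\Phi(u\varepsilon\cdot\eta'u)=\varepsilon\cdot(\varepsilon f\cdot f\eta')u=\varepsilon=\Phi(1_u).$$

(b) Let $\eta,\varepsilon$ be the unit and counit of $jf\dashv u$. By fullness there is $\varepsilon'\colon fuj\Rightarrow1_B$ with $j\varepsilon'=\varepsilon j$. Then
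$$uj\varepsilon'\cdot\eta uj=(u\varepsilon\cdot\eta u)j=1,\qquad j(\varepsilon'f\cdot f\eta)=\varepsilon jf\cdot jf\eta=1.$$
By conservativity $\varepsilon'f\cdot f\eta$ is invertible, so (a) applies. ∎

## 3. Gluing along a graph

Let $G$ be a directed graph, regarded as a simplicial set whose nondegenerate simplices are its vertices and edges. Suppose given a simplicial set $X_v$ for each vertex $v$, and a map $i_e\colon X_w\to X_v$ for each edge $e\colon v\to w$. Let $X$ be the colimit of this diagram. In the formulas below, $e$ always denotes an edge $v\to w$.

Form a simplicial set $T$ from $\coprod_vX_v$ by attaching a cylinder $X_w\times\Delta^1$ for each edge $e$. Its end $0$ is attached to $X_v$ by $i_e$, and its end $1$ is attached to $X_w$ by the identity. There are two maps
$$G\xleftarrow{\ r\ }T\xrightarrow{\ q\ }X.$$
The map $r$ sends $X_v$ to $v$ and projects each cylinder onto its edge. The map $q$ is the canonical map on each $X_v$ and projects each cylinder onto $X_w$. They induce a commutative square
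$$
\begin{array}{ccc}
A&\xrightarrow{\ \delta_G\ }&A^G\\
{\scriptstyle\delta_X}\big\downarrow\ \ &&\ \ \big\downarrow{\scriptstyle r^*}\\
A^X&\xrightarrow{\ q^*\ }&A^T.
\end{array}
$$
We will construct a right adjoint to $r^*$ and then apply Lemma 1(b) to $q^*$.

Write $\pi_v\colon A^T\to A^{X_v}$ and $p_e\colon A^{X_v}\to A^{X_w}$ for the restriction maps. Restriction to the cylinder of $e$ represents a 2-cell $\lambda_e\colon p_e\pi_v\Rightarrow\pi_w$. A 1-cell $b\colon D\to A^T$ therefore has *components*
$$b_v=\pi_vb\colon D\to A^{X_v},\qquad b_e=\lambda_eb\colon p_eb_v\Rightarrow b_w.$$

**Lemma 2.**

*(a) Any 1-cells $b_v\colon D\to A^{X_v}$ and 2-cells $b_e\colon p_eb_v\Rightarrow b_w$ are the components of some $b\colon D\to A^T$.*

*(b) Let $b,b'\colon D\to A^T$. Suppose that 2-cells $\beta_v\colon b_v\Rightarrow b'_v$ satisfy*
$$\beta_w\cdot b_e=b'_e\cdot p_e\beta_v$$
*for every edge $e$. Then there is $\beta\colon b\Rightarrow b'$ with $\pi_v\beta=\beta_v$ for all $v$.*

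*(c) A 2-cell $\beta\colon b\Rightarrow b'$ is invertible if every $\pi_v\beta$ is invertible.*

*Proof.* Put $Q=\operatorname{Fun}(D,A)$, so that $\operatorname{Fun}(D,A^S)=Q^S$.

(a) Represent each $b_e$ by a map $X_w\times\Delta^1\to Q$. These maps and the maps $b_v\colon X_v\to Q$ glue to a map $T\to Q$.

(b) Represent each $\beta_v$ by a map $X_v\times\Delta^1\to Q$. For each edge $e$, the resulting representatives of $p_e\beta_v$ and $\beta_w$, together with the restrictions of $b$ and $b'$ to the cylinder, form a square in $Q^{X_w}$. By hypothesis it commutes in the homotopy category. By (Q1) it extends to a map $X_w\times\Delta^1\times\Delta^1\to Q$. All these maps glue to a map $T\times\Delta^1\to Q$ from $b$ to $b'$.

(c) Every vertex of $T$ lies in some $X_v$, so this is (Q2). ∎

If every $X_v$ is a point, then $T=G$. So Lemma 2 and its notation also apply to $A^G$, with each $p_e$ equal to $1_A$.

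**Lemma 3.** *If $A$ has $X_v$-limits for every $v$, then $r^*\colon A^G\to A^T$ has a right adjoint.*

*Proof.* Write $F=r^*$ and $\delta_v=\delta_{X_v}$. Choose adjunctions $\delta_v\dashv u_v$ with units $\eta^v$ and counits $\varepsilon^v$. Directly from the definitions, for any $a\colon D\to A^G$,
$$p_e\delta_v=\delta_w,\qquad (Fa)_v=\delta_va_v,\qquad (Fa)_e=\delta_wa_e.$$

*The right adjoint.* We define $U\colon A^T\to A^G$ so that, for every $b\colon D\to A^T$,
$$(Ub)_v=u_vb_v,\qquad \varepsilon^wb_w\cdot\delta_w(Ub)_e=b_e\cdot p_e\varepsilon^vb_v.\tag{1}$$
The last expression is a 2-cell $\delta_wu_vb_v\Rightarrow b_w$. The second equation says that $(Ub)_e\colon u_vb_v\Rightarrow u_wb_w$ is its transpose under $\delta_w\dashv u_w$. So Lemma 2(a) provides $U$ satisfying (1) for $b=1_{A^T}$. Precomposition then gives (1) for every $b$.

*The counit.* Take $b=1_{A^T}$. The second equation of (1) is exactly the hypothesis of Lemma 2(b) for the 2-cells $\varepsilon^vb_v\colon(FUb)_v\Rightarrow b_v$. We obtain $\varepsilon\colon FU\Rightarrow1$ with $\pi_v\varepsilon=\varepsilon^v\pi_v$.

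*The unit.* Take $a=1_{A^G}$. For the 2-cells $\eta^va_v\colon a_v\Rightarrow(UFa)_v$, the hypothesis of Lemma 2(b) reads
$$\eta^wa_w\cdot a_e=(UFa)_e\cdot\eta^va_v.$$
We compare transposes under $\delta_w\dashv u_w$. The left side transposes to $\delta_wa_e$. By (1) with $b=Fa$, the right side transposes to
$$\varepsilon^w\delta_wa_w\cdot\delta_w(UFa)_e\cdot\delta_w\eta^va_v
=\delta_wa_e\cdot p_e(\varepsilon^v\delta_v\cdot\delta_v\eta^v)a_v
=\delta_wa_e.$$
The two sides therefore agree. We obtain $\eta\colon1\Rightarrow UF$ with $\pi_v\eta=\eta^v\pi_v$.

*The triangles.* Since $\pi_vF=\delta_v\pi_v$ and $\pi_vU=u_v\pi_v$, we have
$$\pi_v(U\varepsilon\cdot\eta U)=(u_v\varepsilon^v\cdot\eta^vu_v)\pi_v=1,\qquad
\pi_v(\varepsilon F\cdot F\eta)=(\varepsilon^v\delta_v\cdot\delta_v\eta^v)\pi_v=1.$$
By Lemma 2(c), both triangle composites are invertible. Lemma 1(a) gives $F\dashv U$. ∎

We need only three kinds of diagram.

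1. **Coproducts.** The graph $G$ has no edges.
2. **Pushouts.** The graph is $0\to1\leftarrow2$, and the diagram is $X_0\leftarrow X_1\hookrightarrow X_2$, with the second map a monomorphism.
3. **Unions.** The graph is the ray $0\leftarrow1\leftarrow2\leftarrow\cdots$, and the diagram is a sequence of monomorphisms $X_0\hookrightarrow X_1\hookrightarrow\cdots$.

**Lemma 4.** *In these three cases, $q^*\colon h(Q^X)\to h(Q^T)$ is full and conservative for every quasi-category $Q$.*

*Proof.* The map $q$ is surjective on vertices, so conservativity follows from (Q2). In case 1 it is an isomorphism. It remains to prove fullness in cases 2 and 3.

Fix $x,y\colon X\to Q$. For a simplicial set $S$ over $X$, put
$$H(S)=\operatorname{Hom}_{Q^S}(x|_S,y|_S).$$
We must show that $H(X)\to H(T)$ is surjective on components.

By its definition, $H$ takes colimits of simplicial sets over $X$ to limits. Also $H(S\times\Delta^1)=H(S)^{\Delta^1}$ when $S\times\Delta^1$ maps to $X$ through $S$. Write $p_e\colon H(X_v)\to H(X_w)$ for restriction. A point of $H(T)$ thus consists of points $z_v\in H(X_v)$ and paths $\gamma_e\colon p_ez_v\to z_w$, where a path means a 1-simplex. A point of $H(X)$ consists of points $k_v$ with $p_ek_v=k_w$, and its image in $H(T)$ has constant paths.

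Given $(z_v,\gamma_e)$, we construct points $k_v\in H(X_v)$ and paths $\sigma_v\colon z_v\to k_v$ such that
$$p_ek_v=k_w,\qquad [p_e\sigma_v]=[\sigma_w][\gamma_e]\tag{2}$$
for every edge $e$. The second equation is in the fundamental groupoid of the Kan complex $H(X_w)$.

Start with $k_0=z_0$ and $\sigma_0$ constant. Suppose $k_n$ and $\sigma_n$ have been chosen, and let $e$ be the edge joining $n$ and $n+1$.

- If $e\colon n\to n+1$, put $k_{n+1}=p_ek_n$ and let $\sigma_{n+1}$ represent $[p_e\sigma_n][\gamma_e]^{-1}$.
- If $e\colon n+1\to n$, then $i_e$ is a monomorphism, so $p_e$ is a Kan fibration by (Q3). Lift a representative of $[\sigma_n][\gamma_e]$ to a path $\sigma_{n+1}$ starting at $z_{n+1}$, and let $k_{n+1}$ be its endpoint.

This achieves (2). By (Q1), each square with sides $\gamma_e$, $\sigma_w$, $p_e\sigma_v$ and the constant path at $k_w$ can be filled in $H(X_w)$. These fillers and the $\sigma_v$ form a path in $H(T)$ from $(z_v,\gamma_e)$ to the image of $(k_v)\in H(X)$. ∎

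**Proposition 5 (gluing).** *In cases 1–3, if $A$ has $G$-limits and has $X_v$-limits for every $v$, then $A$ has $X$-limits.*

*Proof.* By hypothesis and Lemma 3, $q^*\delta_X=r^*\delta_G$ is a composite of left adjoints, so it has a right adjoint. Lemma 4, applied to each $Q=\operatorname{Fun}(D,A)$, shows that $j=q^*$ satisfies the hypothesis of Lemma 1(b). Hence $\delta_X$ has a right adjoint. ∎

## 4. Proof of the theorem

Call a simplicial set *$\kappa$-small* if it has fewer than $\kappa$ nondegenerate simplices. Every simplicial set is the $\kappa$-filtered union of its $\kappa$-small simplicial subsets. If it is $\kappa$-presentable, its identity map factors through one of them. So it suffices to treat $\kappa$-small $X$.

**Simplices.** The object $A$ has $\Delta^n$-limits. To see this, write $\delta=\delta_{\Delta^n}$ and let $u\colon A^{\Delta^n}\to A$ be evaluation at $0$, so that $u\delta=1$. The map $\Delta^n\times\Delta^1\to\Delta^n$ given on vertices by $(i,t)\mapsto ti$ induces a 2-cell $\varepsilon\colon\delta u\Rightarrow1$ with $u\varepsilon=1$ and $\varepsilon\delta=1$. Thus $\delta\dashv u$, with identity unit.

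**Finite dimension.** We induct on $n$, proving the result for all $\kappa$-small $X$ of dimension at most $n$. The case $n=0$ is the hypothesis on products.

For $n\ge1$, let $I$ be the set of nondegenerate $n$-simplices of $X$, so that $|I|<\kappa$. Then $X$ is the pushout of
$$\operatorname{sk}_{n-1}X\longleftarrow\coprod_I\partial\Delta^n\hookrightarrow\coprod_I\Delta^n.$$
The first two terms are $\kappa$-small and have dimension at most $n-1$, so $A$ has limits of these shapes by induction. It has limits of the third shape by case 1 of Proposition 5. Since $A$ has pullbacks, case 2 shows that it has $X$-limits.

**Infinite dimension.** If $X$ is $\kappa$-small and not finite-dimensional, then $\kappa$ is uncountable. The ray $0\leftarrow1\leftarrow2\leftarrow\cdots$ is then a $\kappa$-small simplicial set of dimension one. By the finite-dimensional case, $A$ has limits over the ray and over every $\operatorname{sk}_nX$. Case 3 of Proposition 5 gives limits over $X=\bigcup_n\operatorname{sk}_nX$.

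**Colimits.** Let $\mathcal K^{\mathrm{co}}$ have the same objects as $\mathcal K$ and hom-objects $\operatorname{Fun}(D,B)^{\mathrm{op}}$. This reverses 2-cells, and so exchanges left and right adjoints. The cotensor of $A$ by $S^{\mathrm{op}}$ in $\mathcal K^{\mathrm{co}}$ is $A^S$. Hence $A$ has $S$-colimits in $\mathcal K$ exactly when it has $S^{\mathrm{op}}$-limits in $\mathcal K^{\mathrm{co}}$. The statement for colimits therefore follows from the statement for limits. ∎

## References

[Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.

[Ge] T. Geiß, *On cofiltered limits of ∞-categories and adjunctions*, arXiv:2608.06551.

[HA] J. Lurie, *Higher Algebra*, 2017.

[HL] K. Hilman and S. Linskens, *Parametrised functor calculus: excision, spheres, and semiadditivity*, arXiv:2410.22327.

[HM] C. Heyer and L. Mann, *6-functor formalisms and smooth representations*, arXiv:2410.13038.

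[HTT] J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, Princeton University Press, 2009.

[HY] A. Horev and L. Yanovski, *On conjugates and adjoint descent*, arXiv:1705.04933.

[Ker] J. Lurie, *Kerodon*, https://kerodon.net.

[RV15] E. Riehl and D. Verity, *The 2-category theory of quasi-categories*, Adv. Math. 280 (2015), 549–642; arXiv:1306.5144.

[RV18] E. Riehl and D. Verity, *On the construction of limits and colimits in ∞-categories*, arXiv:1808.09835.

[RV22] E. Riehl and D. Verity, *Elements of ∞-Category Theory*, Cambridge University Press, 2022.
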